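# Optimal complexity of Richardson–Romberg extrapolation for stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax cost of finding the zero of a mean field when only biased simulations are available and their bias expands in powers of $n^{-\alpha}$. The result covers every weak rate $\alpha>0$, every strong rate $\beta\ge0$ and every sequence of remainder constants. The optimum is attained by one Robbins–Monro scheme driven by an extrapolated field. When the remainder constants grow at most like a power of the factorial, the cost of accuracy $\varepsilon$ is $\varepsilon^{-2}$ times a power of $\log(1/\varepsilon)$, with no strong convergence required. We prove such remainder bounds for the Euler scheme of an elliptic diffusion with Gevrey coefficients, and apply them to quantile estimation.

## 1. Statement of the Problem

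Stochastic approximation (SA) computes a zero $\theta^*$ of $h(\theta)=\mathbb E[H(\theta,U)]$ from simulations of $U$. Often one can only simulate approximations $U^n$, at a cost proportional to $n$. The standard example is the Euler scheme with $n$ steps. Two errors then arise: an *implicit discretization error*, because $h^n(\theta)=\mathbb E[H(\theta,U^n)]$ differs from $h$, and a *statistical error*.

Frikha and Huang [FH] assume that $h^n-h$ and its derivatives expand in powers of $n^{-\alpha}$. Their Theorem 2.1 shows that the zero $\theta^{*,n}$ of $h^n$ inherits such an expansion. Combining $R$ schemes run at the levels $n,2n,\dots,Rn$, they reach an $L^1$-error $\varepsilon$ at cost $O(\varepsilon^{-2-1/(\alpha R)})$. The order $R$ is fixed, and the weights grow exponentially with it.

Multilevel methods [Gi] use a strong rate $\beta$, meaning that the mean square difference between level $n$ and finer levels is $O(n^{-\beta})$. Write $L=\log(1/\varepsilon)$. Multilevel SA was introduced by Frikha [F]. Dereich and Müller-Gronbach [DM] obtained the costs $\varepsilon^{-2}$, $\varepsilon^{-2}L^2$ and $\varepsilon^{-2-(1-\beta)/\alpha}$ for $\beta>1$, $\beta=1$ and $\beta<1$ respectively. For the computation of an expectation, Lemaire and Pagès [LP] combined multilevel sampling with an expansion at all orders. Their cost is $\varepsilon^{-2}L$ for $\beta=1$ and $\varepsilon^{-2}e^{c\sqrt L}$ for $\beta<1$.

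The aim of this paper is to find the best possible cost. If the remainder of order $R$ is at most $B_Rn^{-\alpha R}$, the answer is governed by
$$
N(\varepsilon)=\min_{R\ge1}\;R^{2/\alpha}\max\Big\{R,\ (B_R/\varepsilon)^{1/(\alpha R)}\Big\}.\tag{1}
$$
Theorem 2.1 gives an algorithm and a matching lower bound valid for all adaptive algorithms. When $B_R$ grows at most like a power of $R!$, the factor $L$ of [LP] becomes $(\log L)^2$, and $e^{c\sqrt L}$ becomes a power of $L$. For $\beta\le1$, the cost $O(\varepsilon^{-2})$ is impossible whenever $N(\varepsilon)\to\infty$.

Several ingredients come from earlier work.

- Placing the multilevel estimator inside a single SA scheme is the approach of [DM]. Sampling one term of a telescopic sum goes back to Rhee and Glynn [RG].
- Chebyshev-type nodes are classical for the extrapolation of noisy data [HL]. Integer versions were introduced in quantum simulation by Low, Kliuchnikov and Wiebe [LKW]. They give polylogarithmic numbers of steps in [WW], and in [ML] under Gevrey bounds. These are the closest precedents for our upper bound when $\beta=0$. Our levels are a variant whose weights are bounded in $\ell^1$ by an absolute constant.
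- The lower bound uses Le Cam's two-point method. A lower bound for deterministic hierarchies without an error expansion is given in [PJ].

To our knowledge the rate (1), its optimality, and the bounds for the Euler scheme in Theorem 3.1 are new.

Section 2 contains the complexity theorem and its proof. Section 3 treats diffusions and their quantiles. Section 4 proves two lemmas on polynomials.

## 2. Main results

Fix a closed convex set $D\subset\mathbb R^d$ with more than one point, and a starting point $\theta_0\in D$. Fix $\alpha,\lambda,\varrho>0$, $\beta\ge0$, $v\ge2\lambda$, and a non-increasing sequence $\eta_n\to0$. Let $B=(B_R)_{R\ge1}$ take values in $[0,\infty]$, with at least one finite term. The variables $U^n$ are defined on a common probability space. We consider all problems satisfying the following conditions for every $\theta\in D$.

**(HA)** $\theta^*\in D$, $h(\theta^*)=0$, $|\theta_0-\theta^*|\le\varrho$, and $\langle h(\theta),\theta-\theta^*\rangle\ge\lambda|\theta-\theta^*|^2$.

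**(HC)** $\mathbb E|H(\theta,U^1)|^2\le v^2(1+|\theta-\theta^*|^2)$ and, for $n\le n'$,
$$\mathbb E|H(\theta,U^n)-H(\theta,U^{n'})|^2\le v^2n^{-\beta}(1+|\theta-\theta^*|^2).$$

**(HW)** For every $R\ge1$ there are vectors $\Lambda_1(\theta),\dots,\Lambda_{R-1}(\theta)$ such that, for all $n\ge1$,
$$\Big|h^n(\theta)-h(\theta)-\sum_{k=1}^{R-1}\Lambda_k(\theta)n^{-\alpha k}\Big|\le B_Rn^{-\alpha R}+\eta_n|\theta-\theta^*|.$$

For $\beta=0$, condition (HC) is only a moment bound, and the levels may be simulated independently.

**Remark 2.1 (Relation to the hypotheses of [FH]).** If $D$ is bounded and contains $\theta^*$, the hypotheses of [FH] at order $R$ imply ours with $\beta=0$ and $B_R<\infty$. Indeed, (HW) follows from the expansion at the single point $\theta^*$, with $\eta_n=\sup_{n'\ge n}\sup_D\|Dh^{n'}-Dh\|$. No expansion of derivatives is needed.

An *algorithm* has access to independent copies of the sequence $(U^n)_{n\ge1}$. At each stage it chooses a copy, a level $n$ and a point $\theta$, using its past observations and independent randomness. It observes $H(\theta,U^n)$ and pays $n$. It eventually stops and returns $\hat\theta$.

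Let $\mathrm{Comp}(\varepsilon)$ be the infimum of the worst-case expected cost over all algorithms with $\mathbb E|\hat\theta-\theta^*|\le\varepsilon$ on the whole class. Set
$$
N_*=\min\{N(\varepsilon),\varepsilon^{-2/\beta}\},\qquad
\Psi_\beta(N)=\begin{cases}N^{1-\beta},&0\le\beta<1,\\(1+\log N)^2,&\beta=1,\\1,&\beta>1,\end{cases}
$$
with $N_*=N(\varepsilon)$ when $\beta=0$.

**Theorem 2.1.** *There are constants $c,C,\varepsilon_0>0$, depending on the fixed parameters but not on $B$, such that for $0<\varepsilon\le\varepsilon_0$,*
$$c\,\varepsilon^{-2}\Psi_\beta(N_*)\le\mathrm{Comp}(\varepsilon)\le C\,\varepsilon^{-2}\Psi_\beta(N_*).$$
*The upper bound is achieved with $L^2$-error at most $\varepsilon$, using only levels $n\le CN_*$. The lower bound remains valid if each copy is charged only for the finest level requested from it.*

Below, $c$ and $C$ may change from line to line.

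### 2.1. The implicit discretization error

We extrapolate the fields $h^n$ instead of their zeros. For an integer $R\ge1$ and a real $m\ge28\alpha R$, put $N=mR^{2/\alpha}$ and
$$
n_j=\Big\lceil\frac{N}{(1+j^2)^{1/\alpha}}\Big\rceil,\qquad
w_j=\prod_{k\ne j}\frac{n_j^\alpha}{n_j^\alpha-n_k^\alpha},\qquad 0\le j,k\le R-1.\tag{2}
$$
By Lemma 4.1 these levels are distinct, $n_j\ge m$, and
$$\sum_jw_j=1,\qquad\sum_jw_jn_j^{-\alpha k}=0\quad(1\le k<R),\qquad\|w\|_1:=\sum_j|w_j|\le20.\tag{3}$$
Define $h^w=\sum_jw_jh^{n_j}$.

**Proposition 2.1.** *Assume (HA), (HW) and $\eta_{\lceil m\rceil}\le\lambda/80$. Then, with $\mathsf b=20B_Rm^{-\alpha R}$,*
$$|h^w(\theta)-h(\theta)|\le\mathsf b+\tfrac\lambda4|\theta-\theta^*|,\qquad\theta\in D.\tag{4}$$
*In particular, every zero of $h^w$ in $D$ lies within $27\lambda^{-1}B_Rm^{-\alpha R}$ of $\theta^*$.*

*Proof.* Multiply the expansion (HW) at level $n_j$ by $w_j$ and sum over $j$. By (3) the terms $\Lambda_k$ cancel, which gives (4). At a zero of $h^w$, (HA) and (4) give $\frac{3\lambda}4|\theta-\theta^*|\le\mathsf b$. ∎

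**Remark 2.2 (The zeros need not have an expansion).** Take $h(\theta)=\theta+\theta|\theta|^{1/2}$ and $h^n=h-n^{-\alpha}$. Then $\theta^{*,n}=n^{-\alpha}-n^{-3\alpha/2}(1+o(1))$, so the expansion of [FH] fails at order two. Nevertheless (HW) holds with $B_2=0$.

### 2.2. Richardson–Romberg extrapolation inside the SA scheme

Consider levels $n_j\le\bar n$ and weights with $\sum_jw_j=1$ and $\|w\|_1\le20$. Let $I=\lceil\log_2\bar n\rceil$ and
$$Y_0(\theta,n)=H(\theta,U^1),\qquad Y_i(\theta,n)=H(\theta,U^{n\wedge2^i})-H(\theta,U^{n\wedge2^{i-1}}),\quad1\le i\le I.$$
For $n\le\bar n$ these terms sum to $H(\theta,U^n)$.

Draw $j$ with probability $|w_j|/\|w\|_1$. Independently, draw $i\in\{0,\dots,I\}$ with probability $\mathsf p_i=2^{-i(1+\beta)/2}/Z$, where the normalizing constant satisfies $1\le Z\le4$. On a fresh copy of $(U^n)$, compute
$$G(\theta)=\|w\|_1\,\mathrm{sgn}(w_j)\,Y_i(\theta,n_j)/\mathsf p_i .$$
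With independent copies $G_1,G_2,\dots$ of $G$ and the projection $\Pi_D$ onto $D$, the scheme is
$$
\theta_{p+1}=\Pi_D\Big[\theta_p-\frac4{\lambda(p+t_0)}\,G_{p+1}(\theta_p)\Big],\tag{5}
$$
where
$$S=\sum_{i=0}^I2^{i(1-\beta)/2},\qquad V=1600\cdot2^\beta v^2S,\qquad t_0=8V/\lambda^2.$$

**Proposition 2.2 (Control of the statistical error).** *Assume (HA), (HC) and (4). One step of (5) has expected cost at most $2S$, and*
$$\mathbb E|\theta_M-\theta^*|^2\le\frac{4\mathsf b^2}{\lambda^2}+\frac{\max(2,\varrho^2)\,t_0}{M+t_0}.$$

*Proof.* Computing $Y_i$ costs at most $2^{i+1}$, and $\sum_i\mathsf p_i2^{i+1}\le2S$. By construction $\mathbb E G(\theta)=h^w(\theta)$. By (HC),
$$\mathbb E|G(\theta)|^2\le400\,v^2(1+|\theta-\theta^*|^2)\sum_i\frac{2^{-(i-1)\beta}}{\mathsf p_i}\le V(1+|\theta-\theta^*|^2).$$
By (HA), (4) and Young's inequality,
$$\langle h^w(\theta),\theta-\theta^*\rangle\ge\tfrac\lambda2|\theta-\theta^*|^2-\mathsf b^2/\lambda.$$

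Put $e_p=\mathbb E|\theta_p-\theta^*|^2$, $t=p+t_0\ge2$ and $\gamma=4/(\lambda t)$. Since $\Pi_D$ is non-expansive and $V\gamma\le\lambda/2$,
$$e_{p+1}\le(1-\lambda\gamma+V\gamma^2)e_p+\frac{2\gamma\mathsf b^2}\lambda+V\gamma^2\le\Big(1-\frac2t\Big)e_p+\frac{8\mathsf b^2}{\lambda^2t}+\frac{2t_0}{t^2}.$$
The claim follows by induction, because $(t-1)/t^2\le1/(t+1)$. ∎

*Proof of the upper bound in Theorem 2.1.* Suppose first that $N_*=N(\varepsilon)$. Choose $R$ attaining the minimum in (1), and use (2) with
$$m=C_0\max\{R,(B_R/\varepsilon)^{1/(\alpha R)}\}.$$
Here $C_0\ge\max(1,28\alpha)$ is chosen so that $C_0^\alpha\ge80/\lambda$ and $\eta_{\lceil C_0\rceil}\le\lambda/80$. Proposition 2.1 gives (4) with $\mathsf b\le\lambda\varepsilon/4$, and we may take $\bar n=\lceil C_0N(\varepsilon)\rceil$.

If instead $N_*=\varepsilon^{-2/\beta}$, use the single level $\bar n=\lceil(4v/(\lambda\varepsilon))^{2/\beta}\rceil$ with weight one. By (HW), $h^{n'}\to h$ pointwise. Letting $n'\to\infty$ in (HC) and using Jensen's inequality gives (4) with $\mathsf b=\lambda\varepsilon/4$.

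In both cases $S^2\le C\Psi_\beta(N_*)$. By Proposition 2.2, $M=\lceil CS\varepsilon^{-2}\rceil$ steps give an $L^2$-error at most $\varepsilon$. Their expected cost is at most $2SM$. ∎

### 2.3. Optimality among all algorithms

*Proof of the lower bound in Theorem 2.1.* We build two problems in the class whose zeros are $8\varepsilon$ apart and which are costly to distinguish.

Translate so that $\theta_0=0$, and choose a unit vector $e$ with $te\in D$ for small $t\ge0$. We take $U$ and $U^n$ real-valued and
$$H(\theta,u)=\lambda(\theta-ue),\qquad\text{so that}\quad\theta^*=\mathbb E[U]\,e.$$
We choose small constants $c_1$, then $c_0$, then $\varepsilon_0$. Assume for now that $\beta\le1$ and $c_0N_*\ge1$.

**Step 1: construction.** Let $N_K=K^{1+2/\alpha}$, and let $F_K$ be the polynomials of Lemma 4.2. Consider the integers $K\in\{1,2,4,\dots\}$ with $N_K\le c_0N_*$. If $\beta=1$, let $\mathcal I$ contain all of them. If $\beta<1$, let $\mathcal I$ contain only the largest.

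Put $a=8\varepsilon/|\mathcal I|$, and let $i_K(n)$ be the least integer $i\ge0$ with $2^in\ge N_K$. Let $\xi_{K,i}$ be independent Gaussian variables of variance one. They are centered under $\mathbb P_0$, and under $\mathbb P_1$ they have means
$$\mu_{K,i}=aN_K^{\beta/2}2^{-i}/c_1 .$$
Define
$$
U^n=c_1\sum_{K\in\mathcal I}N_K^{-\beta/2}\,2^{i_K(n)}F_K(n^{-\alpha})\,\xi_{K,i_K(n)},\qquad U=c_1\sum_{K\in\mathcal I}N_K^{-\beta/2}\xi_{K,0}.
$$
Under $\mathbb P_0$ all means vanish. Under $\mathbb P_1$,
$$\mathbb E U^n=a\sum_{K\in\mathcal I}F_K(n^{-\alpha}),\qquad\mathbb E U=8\varepsilon.$$
Condition (HA) holds for both problems when $\varepsilon_0$ is small.

**Step 2: condition (HC).** We have $\mu_{K,i}\le1$. For $\beta>0$ this follows from $N_K\le c_0\varepsilon^{-2/\beta}$ with $c_0$ small, and for $\beta=0$ from taking $\varepsilon_0$ small.

By Lemma 4.2(i), $2^{i_K(n)}F_K(n^{-\alpha})\le C$ for all $n$. For $n\ge N_K$ we also have $i_K(n)=0$ and $|1-F_K(n^{-\alpha})|\le CN_K/n$. Hence, under either law,
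$$\|U^n-U\|_2\le Cc_1\sum_{K\in\mathcal I}N_K^{-\beta/2}\min(1,N_K/n)\le Cc_1n^{-\beta/2},\qquad\|U\|_2\le Cc_1.$$
For $\beta<1$ the sum has one term. For $\beta=1$ we used the geometric growth of the $N_K$. Since $v\ge2\lambda$, (HC) holds for $c_1$ small.

**Step 3: condition (HW).** Only $\mathbb P_1$ needs checking. We expand each $F_K$ at zero to degree $R-1$. If $R>C_1K$, its remainder vanishes.

If $R\le C_1K$, then $R^{1+2/\alpha}\le C_1^{1+2/\alpha}c_0N_*<N(\varepsilon)$ for $c_0$ small. Definition (1) therefore forces
$$B_R\ge\varepsilon\,\big(N(\varepsilon)^\alpha/R^2\big)^R.$$
By Lemma 4.2(ii), the total remainder in $h^n-h$ is at most $8\lambda(C_1c_0^\alpha)^RB_Rn^{-\alpha R}$. For $c_0$ small this is at most $B_Rn^{-\alpha R}$, for every $R$.

**Step 4: information per unit of cost.** When the algorithm requests level $n$ from a copy, reveal to it all the variables $\xi_{K,i}$, with $i_K(n)\le i\le i_K(1)$, of that copy. They determine $U^1,\dots,U^n$. Since $2^{-i_K(n)}\le\min(1,n/N_K)$, the squares of their means sum to at most
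$$Ca^2\sum_{K\in\mathcal I}N_K^\beta\min(1,n/N_K)^2\le\frac{C\varepsilon^2\,n}{\Psi_\beta(N_*)}.\tag{6}$$
Indeed, for $\beta<1$ the sum is at most $nN_K^{\beta-1}$, and $N_K\ge cN_*$. For $\beta=1$ it is at most $Cn$, and $|\mathcal I|\ge c(1+\log N_*)$.

The choice of the next variables to be revealed depends only on the past and on independent randomness. By the chain rule, the relative entropy of $\mathbb P_0$ with respect to $\mathbb P_1$ for the first $T$ stages is half the $\mathbb P_0$-expectation of the sum of the squared means of the revealed variables. Apply (6) to the finest level requested from each copy. This bounds the relative entropy by
$$C\varepsilon^2\,\mathbb E_0[\mathrm{Cost}]/\Psi_\beta(N_*).$$

Let $A_T$ be the event that the algorithm has stopped by stage $T$ with $|\hat\theta|<4\varepsilon$. Markov's inequality gives $\lim_T\mathbb P_0(A_T)\ge3/4$ and $\mathbb P_1(A_T)\le1/4$. By Pinsker's inequality, the preceding bound is at least $1/2$. Thus $\mathbb E_0[\mathrm{Cost}]\ge c\,\varepsilon^{-2}\Psi_\beta(N_*)$.

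Finally, if $\beta>1$ or $c_0N_*<1$, then $\Psi_\beta(N_*)\le C$. Take $U^n=U=c_1\xi$, where $\xi$ is Gaussian with variance one and mean $0$ or $8\varepsilon/c_1$. The same entropy argument gives the bound $c\varepsilon^{-2}$. ∎

### 2.4. Comparison with earlier estimators

**Corollary 2.1.** *As $\varepsilon\to0$, $\mathrm{Comp}(\varepsilon)$ has the following orders. In the first row we assume $\beta\le2\alpha R_0$. In the other rows $A>0$.*

| Remainder constants | $0\le\beta<1$ | $\beta=1$ |
|---|---|---|
| $0<B_R<\infty$ for $R\le R_0$, infinite beyond | $\varepsilon^{-2-(1-\beta)/(\alpha R_0)}$ | $\varepsilon^{-2}L^2$ |
| $B_R=A^RR^{sR}$, $0\le s<\alpha$ | $\varepsilon^{-2}(L/\log L)^{(1-\beta)(1+2/\alpha)}$ | $\varepsilon^{-2}(\log L)^2$ |
| $B_R=A^RR^{sR}$, $s\ge\alpha$ | $\varepsilon^{-2}L^{(1-\beta)(2+s)/\alpha}$ | $\varepsilon^{-2}(\log L)^2$ |

*Proof.* In the first row, $N(\varepsilon)\asymp\varepsilon^{-1/(\alpha R_0)}$. In the other two,
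$$N(\varepsilon)^\alpha=\min_RR^2\max\{R^\alpha,AR^se^{L/R}\}.$$
If $s\ge\alpha$, this has the order of $\min_RR^{2+s}e^{L/R}\asymp L^{2+s}$.

If $s<\alpha$, take $R=\lceil CL/\log L\rceil$ with $C$ large. The first entry of the maximum then dominates, which gives the upper bound $C(L/\log L)^{2+\alpha}$. Conversely, if $R\le L/((3+\alpha)\log L)$, then $e^{L/R}\ge L^{3+\alpha}$. For larger $R$, we have $R^{2+\alpha}\ge c(L/\log L)^{2+\alpha}$. Now apply Theorem 2.1. ∎

The first row shows that the exponent of [FH] is optimal for a fixed order and $\beta=0$, and that any strong rate improves it. With $R_0=1$, it shows that the multilevel rates of [DM] are optimal in this model.

The other rows improve on both [FH] and [LP]. Expectations correspond to $H(\theta,u)=\theta-u$. For example, with $B_R=A^R$, $\alpha=1$ and $\beta=1/2$, the cost $\varepsilon^{-2}e^{c\sqrt L}$ is replaced by the optimal $\varepsilon^{-2}(L/\log L)^{3/2}$.

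## 3. Application: estimation of the quantile of a diffusion

### 3.1. Notations and hypotheses

Let $X$ solve $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ in $\mathbb R^q$, with $X_0=x$. Let $X^n$ be its Euler scheme with step $\Delta=1/n$, and put $a=\sigma\sigma^T$. We make the following assumption.

**[A]** For some $A,s\ge1$, we have $a\ge A^{-1}I$ and, for every multi-index $\gamma$,
$$\|\partial^\gamma b\|_\infty+\|\partial^\gamma\sigma\|_\infty\le A^{1+|\gamma|}(|\gamma|!)^s.$$

Weak error expansions go back to Talay and Tubaro [TT]. Bally and Talay [BT] treated measurable test functions, and Konakov and Mammen [KM] treated densities. To use Theorem 2.1 we must know how the constants depend on the order.

**Theorem 3.1.** *Under [A] there is $C=C(A,s,q)$ with the following property. For every bounded Borel function $f$ and every $R\ge1$, there are numbers $c_1,\dots,c_{R-1}$ such that, for all $n\ge1$,*
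$$\Big|\mathbb E f(X_1^n)-\mathbb E f(X_1)-\sum_{k=1}^{R-1}c_kn^{-k}\Big|\le(2R)^{CR}\,\|f\|_\infty\,n^{-R}.$$

We use the following classical facts [Fr, Ar]. The semigroup $P_t$ of $X$ has a positive density satisfying
$$|\partial_x^\gamma\partial_y^{\gamma'}p(t,x,y)|\le Ct^{-(q+|\gamma|+|\gamma'|)/2}e^{-|x-y|^2/(Ct)},\qquad|\gamma|+|\gamma'|\le2,\ 0<t\le1.\tag{7}$$
Moreover, $P_t$ acts on $C_b^\infty$, and its adjoint acts on the smooth functions all of whose derivatives are integrable. Both actions are smooth in $t\ge0$.

Let $\mathcal L$ be the generator and $\mathcal L_x$ the generator with coefficients frozen at $x$. Let
$$Q_tf(x)=\mathbb E f(x+tb(x)+\sigma(x)W_t),$$
so that $\mathbb E f(X_1^n)=Q_\Delta^nf(x)$.

### 3.2. Expansion with explicit dependence on the order

In the next lemma, $\|\cdot\|$ is the $L^\infty$ norm for $P_t,Q_t$ and the $L^1$ norm for their adjoints. We set
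$$\|u\|_k=\max_{|\gamma|\le k}\rho^{-|\gamma|}\|\partial^\gamma u\|.$$

**Lemma 3.1.** *For every integer $\nu\ge2$ there is $\rho\in[1,C\nu^{s+1/2}]$ such that*

*(a) $\|\partial_t^jP_tu\|_k+\|\partial_t^jQ_tu\|_k\le C^{j+1}\rho^{2j}\|u\|_{k+2j}$ for $0\le t\le1$ and $k+2j\le\nu$;*

*(b) $\|P_tu\|_\nu\le C\|u\|_0$ for $1/\nu\le t\le1$.*

*The same bounds hold for the adjoints. The constant $C$ does not depend on $\nu$.*

*Proof.* Put $\omega=\nu^s$. Call $g$ *admissible* if $|\partial^\gamma g|\le A_1^{1+|\gamma|}(|\gamma|!)^s$ for all $\gamma$, where $A_1=A_1(A,s,q)$ is a large constant. For $k\le\nu$ we have $\binom ki(i!)^s\le\omega^i$. So for any $\rho\ge2A_1\omega$, Leibniz's formula gives
$$\|[\partial^\gamma,g]u\|\le C\omega\rho^{|\gamma|-1}\|u\|_{|\gamma|-1},\qquad\|gu\|_k\le C\|u\|_k,\qquad1\le|\gamma|\le\nu,\ k\le\nu.\tag{8}$$

*The diffusion.* Let $T_t$ be $P_t$ or $P_t^*$. Its generator has the form
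$$\mathcal Au=\tfrac12\mathrm{div}(a\nabla u)+\tilde b\cdot\nabla u+\tilde cu$$
with admissible coefficients. By (8), $[\partial^\gamma,\mathcal A]u=v_0+\sum_i\partial_iv_i$ with $\|v_i\|\le C\omega\rho^{|\gamma|}\|u\|_{|\gamma|}$. By (7), $\|T_t\|\le C$ and $\|T_t\partial_i\|\le Ct^{-1/2}$. Duhamel's formula for $\partial^\gamma T_tu$ then yields, for $k\le\nu$,
$$\|T_tu\|_k\le\max_{|\gamma|\le k}\rho^{-|\gamma|}\|T_t\partial^\gamma u\|+C\omega\int_0^t(t-r)^{-1/2}\|T_ru\|_k\,dr.$$

The first term is at most $C\|u\|_k$. For $k\ge1$ it is also at most $C\phi(t)\|u\|_{k-1}$, where $\phi(t)=1+\rho^{-1}t^{-1/2}$. Note that $\int_0^t(t-r)^{-1/2}\phi(r)\,dr\le\pi\sqrt t\,\phi(t)$. Hence the integral term can be absorbed for $t\le\tau:=c\omega^{-2}\le1/\nu$, and
$$\|T_tu\|_k\le C\|u\|_k,\qquad\|T_tu\|_k\le C\phi(t)\|u\|_{k-1},\qquad0<t\le\tau.\tag{9}$$
These constants are independent of $\rho\ge2A_1\omega$.

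First use (9) with $\rho_0=\max(2A_1\omega,\sqrt{\nu/\tau})$. Each time step of length $\tau/\nu$ then gains one derivative at the price of a constant $C_2\ge1$. Therefore
$$\|\partial^\gamma T_tu\|\le C(C_2\rho_0)^{|\gamma|}\|u\|,\qquad|\gamma|\le\nu,\ \tau\le t\le1.$$
Now fix $\rho=C_2\rho_0$. This proves (b). Together with (9), it gives $\|T_tu\|_k\le C\|u\|_k$ for all $t\le1$. Since $\partial_t^jT_t=T_t\mathcal A^j$, (a) follows from (8).

*The Euler step.* Let $g_t(z,\cdot)$ be the Gaussian density with mean $tb(z)$ and covariance $ta(z)$. Then
$$Q_tu(x)=\int g_t(x,w)u(x+w)\,dw,\qquad Q_t^*u(y)=\int g_t(y-w,w)u(y-w)\,dw.$$
The function $t^{q/2}g_t(z,w)$ is a holomorphic function of $(a(z),\sqrt t\,b(z))$. On a fixed complex neighborhood of the range of these parameters, it is bounded by $Ce^{-|w|^2/(Ct)}$. Gevrey bounds are preserved under composition with holomorphic functions. Hence $z\mapsto t^{q/2}e^{|w|^2/(Ct)}g_t(z,w)$ is admissible, uniformly in $t$ and $w$.

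Applying (8) and integrating in $w$ bounds $Q_t$ and $Q_t^*$ by $C$ in each norm $\|\cdot\|_k$. Finally,
$$\partial_t^jQ_tu(x)=\int g_t(x,w)(\mathcal L_x^ju)(x+w)\,dw.$$
This is a sum of at most $C^j$ terms $g_1\cdots g_j\,Q_t\partial^\gamma u$, with admissible $g_i$ and $|\gamma|\le2j$. This proves (a) for $Q_t$ and its adjoint. ∎

*Proof of Theorem 3.1.* Assume first that $f\in C_b^\infty$, $\|f\|_\infty\le1$ and $n\ge6R$. We write $\mathsf M$ for any bound of the form $(2R)^{CR}$. Put $\mathcal D_\Delta=Q_\Delta-P_\Delta$.

**Step 1: only $3R$ perturbations matter.** With $Y_r=x+rb(x)+\sigma(x)W_r$, Itô's formula gives
$$\mathcal D_\Delta f(x)=\int_0^\Delta\mathbb E\big[((\mathcal L_x-\mathcal L)P_{\Delta-r}f)(Y_r)\big]\,dr.$$
Since the coefficients are Lipschitz,
$$|\mathbb E[((\mathcal L_x-\mathcal L)u)(Y_r)]|\le C\sqrt r\,(\|\nabla u\|_\infty+\|\nabla^2u\|_\infty).$$
The left-hand side is also at most $C\|\nabla u\|_\infty$. To see this, integrate the second-order term by parts against the density of $Y_r$. The logarithmic gradient of that density, multiplied by $|Y_r-x|$, has bounded expectation.

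By (7) we obtain, in operator norm on $L^\infty$,
$$\|\mathcal D_\Delta\|\le C\sqrt\Delta,\qquad\|\mathcal D_\Delta P_{j\Delta}\|\le C\sqrt\Delta/j\quad(1\le j<n).$$
Hence $\sum_{j=0}^{n-1}\|\mathcal D_\Delta P_{j\Delta}\|\le C\Delta^{1/3}$.

Expand $Q_\Delta^n=(P_\Delta+\mathcal D_\Delta)^n$. Group the products containing at least $3R$ factors $\mathcal D_\Delta$ according to the positions of the last $3R$ such factors. What precedes them sums to a power of the contraction $Q_\Delta$. These products therefore contribute at most $(C\Delta^{1/3})^{3R}$ in total.

Since $Q_t$ and $P_t$ agree to first order at $t=0$, we have $\mathcal D_\Delta=\Delta^2\widetilde{\mathcal D}_\Delta$ with
$$\widetilde{\mathcal D}_\Delta=\int_0^1(1-r)\,\partial_t^2(Q_t-P_t)\big|_{t=r\Delta}\,dr.$$
Define
$$\Phi_k(t_0,\dots,t_k,\Delta)=P_{t_0}\widetilde{\mathcal D}_\Delta P_{t_1}\cdots\widetilde{\mathcal D}_\Delta P_{t_k}f(x).$$
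We have shown that
$$\Big|Q_\Delta^nf(x)-P_1f(x)-\sum_{k=1}^{3R-1}\Delta^{2k}\sum_{j_0+\dots+j_k=n-k}\Phi_k(j_0\Delta,\dots,j_k\Delta,\Delta)\Big|\le\mathsf M\Delta^R.\tag{10}$$

**Step 2: derivatives of $\Phi_k$.** Consider the convex set on which $t_i\ge0$, $\frac12\le\sum_it_i\le1$ and $0\le\Delta\le1$. We claim that all partial derivatives of $\Phi_k$ of order $m\le2R$ are bounded there by $\mathsf M$.

Use Lemma 3.1 with $\nu=16R$. By (a), $\partial_\Delta^j\widetilde{\mathcal D}_\Delta$ loses $2j+4$ derivatives and has norm at most $(C\rho^2)^{j+2}$. A partial derivative of $\Phi_k$ is thus a sum of at most $k^m$ products, each losing at most $4k+2m\le\nu$ derivatives.

Some $t_i$ is at least $1/(6R)$. Write the corresponding factor as $\mathcal L^jP_{t_i/2}\cdot P_{t_i/2}$ and cut the product at the dot. The left part ends with $P_{t_i/2}$, and $t_i/2\ge1/\nu$. By (b) and then (a), it is bounded on $L^\infty$ by $(C\rho^2)^{2k+m+1}\le\mathsf M$. In the same way, the adjoint of the right part is bounded on $L^1$ by $\mathsf M$. This proves the claim.

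**Step 3: expansion of the lattice sums.** Let $\mathbf T$ be uniform on the simplex $\{t\in\mathbb R_+^{k+1}:\sum_it_i=1\}$. Given $\mathbf T$, let $\mathbf J$ be multinomial with parameters $(n-k,\mathbf T)$. By Dirichlet's integral, $\mathbf J$ is uniform on the $\binom nk$ points of the inner sum in (10). So the $k$-th term of (10) equals
$$\Delta^{2k}\binom nk\,\mathbb E\,\Phi_k(\Delta\mathbf J,\Delta).$$
The prefactor equals $\frac{\Delta^k}{k!}\prod_{i<k}(1-i\Delta)$. It is a polynomial in $\Delta$ of degree less than $6R$, vanishes at zero, and is at most one.

Apply Taylor's formula of degree $2R-1$ to $\Phi_k$ at $(\mathbf T,0)$, with increment $\mathbf Z=(\Delta\mathbf J-\mathbf T,\Delta)$. Both endpoints lie in the convex set of Step 2, because $n\ge6R$. Conditional moments of $\mathbf J$ of total degree $m$ are polynomials in $n$ of degree at most $m$. Hence the Taylor polynomial has as its expectation a polynomial in $\Delta$ of degree less than $2R$.

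Hoeffding's inequality, applied to each coordinate, gives
$$\mathbb E\Big(\sum_i|\mathbf Z_i|\Big)^{2R}\le(CR^{3/2}\sqrt\Delta)^{2R}.$$
By Step 2, the expected Taylor remainder is therefore at most $\mathsf M\Delta^R$. We obtain a polynomial $\Pi$ of degree less than $8R$, independent of $n$, such that
$$\Pi(0)=P_1f(x),\qquad|\mathbb E f(X_1^n)-\Pi(1/n)|\le\mathsf Mn^{-R}\quad(n\ge6R).$$

**Step 4: conclusion.** The polynomial $\Pi$ is bounded by $\mathsf M$ at the $8R$ points $1/n$ with $6R\le n<14R$. These points are at least $(14R)^{-2}$ apart. By Lagrange interpolation, the absolute values of the coefficients of $\Pi$ sum to at most $\mathsf M$. We may therefore discard its terms of degree at least $R$. The resulting estimate also holds for $n<6R$, after multiplying $\mathsf M$ by $(6R)^R$.

For Borel $f$, apply the result to mollifications of $f$. The laws of $X_1$ and $X_1^n$ have densities, so the expectations converge. The coefficients are bounded by $\mathsf M\|f\|_\infty$, so they converge along a subsequence. ∎

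**Corollary 3.1.** *Assume [A], and let $U=X_1$ and $U^n=X_1^n$. Suppose that $H$ is bounded and Borel and that (HA) holds. There is $\kappa=\kappa(A,s,q)$ such that, for small $\varepsilon$, the scheme (5) reaches $L^2$-error $\varepsilon$ using Euler schemes with at most $CL^\kappa$ steps, at the following expected costs.*

*(i) The cost is $O(\varepsilon^{-2}L^\kappa)$, even if all Euler schemes are simulated independently. This applies to the quantile at any level $\ell\in(0,1)$ of a component of $X_1$, given a compact interval $D$ containing it.*

*(ii) The cost is $O(\varepsilon^{-2}(\log L)^2)$ if $H(\theta,\cdot)$ is Lipschitz uniformly in $\theta$ and the levels share their Brownian motion.*

*Proof.* Theorem 3.1, applied to the components of $H(\theta,\cdot)$, gives (HW) with $\alpha=1$, $\eta_n=0$ and $B_R\le C(2R)^{CR}$. Condition (HC) holds with $\beta=0$ in case (i). It holds with $\beta=1$ in case (ii), by the strong rate of the Euler scheme. Apply Theorem 2.1 and Corollary 2.1.

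For the quantile of the last component, take $H(\theta,u)=\mathbf 1_{\{u_q\le\theta\}}-\ell$. The density of that component is continuous and positive, so (HA) holds with $\lambda$ equal to its minimum on $D$. ∎

**Remark 3.1 (Scope).** The exponent $\kappa$ is not optimized, and the stable noises considered in [FH] are not covered by Theorem 3.1. The lower bound of Theorem 2.1 is a worst case over the class of Section 2; it is not claimed for diffusions alone. Methods that use the coefficients directly, such as unbiased parametrix simulation [AK] or exact simulation [BJL], lie outside that model. They can reach $\varepsilon^{-2}$ under their own hypotheses.

## 4. Technical results

**Lemma 4.1.** *For $m\ge28\alpha R$, the levels in (2) are distinct, satisfy $n_j\ge m$, and (3) holds.*

*Proof.* Put $y_j=1+j^2\le R^2$ and $\delta=\alpha/m\le1/(28R)$. Then $n_j\ge m$, and $x_j=(N/n_j)^\alpha$ satisfies $1-\delta\le x_j/y_j\le1$. Consequently, for $k\ne j$,
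$$|1-x_j/x_k|\ge|1-y_j/y_k|\,(1-u_{jk}),\qquad u_{jk}=\frac{2\delta y_j}{|k^2-j^2|}.$$
Since $|k^2-j^2|\ge\max(j,1)$, we have $u_{jk}\le2\delta R<1/2$. So the levels are distinct. The numbers $w_j=\prod_{k\ne j}(1-x_j/x_k)^{-1}$ are the Lagrange weights for evaluation at zero, which gives the two identities in (3).

Let $w_j^0=\prod_{k\ne j}(1-y_j/y_k)^{-1}$. We have $(1-u)^{-1}\le e^{2u}$ on $[0,1/2]$ and $\sum_{k\ne j}|k^2-j^2|^{-1}\le\pi^2/3$. Therefore
$$|w_j|\le|w_j^0|\,e^{4\pi^2\delta y_j/3}\le|w_j^0|\,e^{(1+j^2)/(2R)}.$$

Put $p=R-1$. Then $w_0^0=\prod_{k=1}^p(1+k^{-2})\le\sinh(\pi)/\pi$. For $j\ge1$ we have $\prod_{k\ne j}|k^2-j^2|=\frac12(p-j)!\,(p+j)!$, so
$$|w_j^0|=\frac{2w_0^0}{1+j^2}\,\frac{(p!)^2}{(p-j)!\,(p+j)!}=\frac{2w_0^0}{1+j^2}\prod_{i=1}^j\Big(1-\frac{2i-1}{p+i}\Big)\le\frac{2w_0^0}{1+j^2}\,e^{-j^2/(2R)}.$$
Summing over $j$,
$$\|w\|_1\le e^{1/2}\,\frac{\sinh\pi}\pi\sum_{j\in\mathbb Z}\frac1{1+j^2}=e^{1/2}\cosh\pi<20.\qquad∎$$

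**Lemma 4.2.** *There is $C_1=C_1(\alpha)\ge1$ with the following property. For each integer $K\ge1$, with $N_K=K^{1+2/\alpha}$, there is a polynomial $F_K(x)=\sum_kf_kx^k$ of degree at most $C_1K$ such that $F_K(0)=1$ and, for all integers $n,R\ge1$,*

*(i) $0\le F_K(n^{-\alpha})\le\min(1,C_1n/N_K)$ and $1-F_K(n^{-\alpha})\le C_1N_K/n$;*

*(ii) $\big|F_K(n^{-\alpha})-\sum_{k<R}f_kn^{-\alpha k}\big|\le(C_1N_K^\alpha/R^2)^R\,n^{-\alpha R}$.*

*Proof.* Let $r=\lceil1/\alpha\rceil$ and $T=N_K^\alpha=K^{2+\alpha}$. The normalized Fejér kernel is a polynomial in $y=\sin^2\varphi$:
$$J(y)=\Big(\frac{\sin K\varphi}{K\sin\varphi}\Big)^2=\prod_{i=1}^{K-1}\Big(1-\frac y{\sin^2(i\pi/K)}\Big).$$
On $(0,1]$ it satisfies $0\le J(y)\le\min(1,1/(K^2y))$. Define
$$P(x)=J(K^\alpha x)^r\prod_{i=1}^K(1-i^\alpha x),\qquad F_K=1-(1-P)^r.$$
Then $F_K(0)=1$ and $\deg F_K\le r(r+1)K$.

For $n\le K$ we have $P(n^{-\alpha})=0$. For $n>K$,
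$$0\le P(n^{-\alpha})\le\min\big(1,(n/N_K)^{\alpha r}\big)\le\min(1,n/N_K).$$
Since $0\le F_K\le\min(1,rP)$ wherever $P\in[0,1]$, the first part of (i) follows.

For complex $z$, the inequality $\log(1+t)\le\sqrt t$ gives $\prod_{i\le K}|1-i^\alpha z|\le e^{\sqrt{T|z|}}$. Also $\sin(i\pi/K)\ge2\min(i,K-i)/K$, so Euler's product for $\sinh$ gives
$$|J(K^\alpha z)|\le\prod_{i\ge1}\Big(1+\frac{T|z|}{4i^2}\Big)^2\le e^{\pi\sqrt{T|z|}}.$$
Thus
$$|P(z)|+|F_K(z)|\le Ce^{C\sqrt{T|z|}}.\tag{11}$$

Cauchy's estimates on the circle $T|z|=1$ give $|1-P(x)|\le CTx$ for $0\le Tx\le1/2$. At $x=n^{-\alpha}$ this bound also holds when $Tx>1/2$, because $P(x)\in[0,1]$. Hence
$$1-F_K(n^{-\alpha})\le\min\big(1,C(N_K/n)^{\alpha r}\big)\le CN_K/n,$$
which completes (i).

For (ii), apply (11) on the circle $T|z|=R^2$. This gives $|f_k|\le C^R(T/R^2)^k$ for every $k$. Put $u=Tn^{-\alpha}/R^2$. If $u\le1/2$, the tail of the series is at most $2C^Ru^R$. If $u>1/2$, use $|F_K(n^{-\alpha})|\le1$ to bound the left-hand side of (ii) by
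$$1+C^R\sum_{k<R}u^k\le(1+2C^R)(2u)^R.$$
In both cases the bound is at most $(C_1u)^R$. ∎
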